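\documentclass[10pt]{article}

\usepackage[hmargin=30mm,vmargin=40mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\qproj}{\mathscr{Q}}
\newcommand{\polyn}{\varphi(n)}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\zero}{\mathbf{0}}

\title{A simpler analysis of the tree traversal algorithm \\
for normal surface enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    The tree traversal algorithm of Burton and Ozlen lists the
    admissible vertices of the projective solution space of a
    3-manifold triangulation.  Its published time and space bounds are
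    governed by a domination test, which searches through the vertices
    already found.  We show that the outcome of this test can be
    computed from the current node alone.  This gives a short,
    self-contained proof that the algorithm is correct and meets all of
    its published bounds.  The proof yields more: for $n$ tetrahedra,
    the same traversal can be carried out in
    $4^n\,\mathrm{poly}(n)$ time and polynomial working space.
\end{abstract}

\section{Introduction}

Is a given knot trivial?  Is a given 3-manifold the 3-sphere?  The
classical algorithms for these questions, due to Haken \cite{haken} and
Rubinstein \cite{rubinstein}, search a triangulation for surfaces of a
special form.  \emph{Normal surface theory} turns such searches into
problems about a polytope, the \emph{projective solution space}, and
often it suffices to list those vertices of the polytope that satisfy
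certain combinatorial constraints.  These are the \emph{admissible
vertices}.  See \cite{hlp} for the topological background.

Early software found the admissible vertices by the double description
method \cite{burton-dd}.  Burton and Ozlen \cite{bo} introduced a
backtracking alternative, the \emph{tree traversal algorithm}, which
prunes its search using linear programming and a \emph{domination test}
against the set $V$ of solutions found so far.  Write $n$ for the number
of tetrahedra, $|V|$ for the final number of solutions (read as $1$ in
complexity bounds if there are none), and $\polyn$ for an unspecified
polynomial.  Their main result \cite[Theorems~3.11 and~5.2]{bo} is that
the algorithm is correct, and that it can be implemented in:
\begin{itemize}
    \item $O(4^n|V|\polyn)$ time and $O(|V|\polyn)$ space;
    \item $O(7^n\polyn)$ time;
    \item $O(\rho^n\polyn)$ space for closed triangulations, where
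    $\rho=(3+\sqrt{13})/2\simeq 3.303$, and $O(4^n\polyn)$ space for
    bounded triangulations.
\end{itemize}

The bounds are obtained by controlling the cost of $V$.  The set is kept
in a trie, searches in this trie are estimated in two different ways,
and a binomial sum over the nodes of the search tree produces the
base~$7$.  The base~$\rho$ comes from a separate paper of Burton
\cite{burton-asymptotic}, which rests in turn on McMullen's upper bound
theorem.  The correctness proof draws on two further lemmata from
\cite{burton-convert,burton-dd}.  We know of no other proof; the bound
$O(4^n|V|\polyn)$ is also the one recorded in the later study \cite{bps}.

In this paper we observe that $V$ never needs to be consulted.  A node
fails the domination test exactly when some point of the polytope has
support strictly inside the set of coordinates chosen at that node, and
this can be decided by linear programming.  The effect on the proof is
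as follows:
\begin{itemize}
    \item Correctness with the new form of the test takes a few lines,
    and does not involve the order of traversal.  One further paragraph
    shows that the two forms of the test agree at every node examined.
    \item Each node now costs polynomial time, and only the current
    branch is stored.  So the algorithm needs $O(4^n\polyn)$ time and
    $O(\polyn)$ working space, which implies every bound listed above.
    \item The trie, the binomial sum and the theorems of Burton and
    McMullen all drop out.  The one theorem that we quote is that linear
    programming takes polynomial time, which the bounds of \cite{bo}
    also require.
\end{itemize}

Several of the ideas have precedents.  Lemma~\ref{l-vertex} is the
standard description of the vertices of a polytope by their supports.
The fact that the traversal meets subsets before their supersets is due
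to Burton and Ozlen, who apply it to leaves; we apply it to every node.
Replacing a search through stored solutions by an algebraic test is
familiar from the two adjacency tests of the double description method
\cite{fukuda-prodon}.  The closest work outside topology is that of Quek
and Nielsen \cite{quek}, who enumerate the elementary flux modes of a
metabolic network by a depth-first search with linear programming and a
constant memory overhead.  Our contribution is to show that the
Burton--Ozlen traversal itself, with no change to the nodes it visits,
has no need of its stored solutions.

Section~\ref{s-prelim} fixes notation, Section~\ref{s-algm} proves
correctness, and Section~\ref{s-time} derives the bounds.
Section~\ref{s-store} is a supplement, which shows that the space bounds
of \cite{bo} still hold if one chooses to keep the entire output in
memory.

\section{Preliminaries} \label{s-prelim}

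The input is a 3-manifold triangulation, closed or bounded, with
$n\geq1$ tetrahedra.  As in \cite{bo} we use Tollefson's quadrilateral
coordinates \cite{tollefson}.  The triangulation determines an integer
matrix $M$ of \emph{matching equations}, which can be written down in
polynomial time.  It has $3n$ columns, at most $6n$ rows (one for each
internal edge), and entries of absolute value at most~$4$.  We use
nothing else about the triangulation.

The \emph{projective solution space} is the polytope
\[ \qproj=\left\{\bx\in\R^{3n} \,:\,
   \bx\geq\zero,\ M\bx=\zero,\ \textstyle\sum_j x_j=1\right\}. \]
A point of $\qproj$ is a \emph{vertex} if it is not interior to any line
segment in $\qproj$.  The \emph{support} of $\bx$ is the set
$\{j : x_j\neq0\}$.  We write $[m]=\{1,\ldots,m\}$, and call
$\{3i-2,\,3i-1,\,3i\}$ the $i$th \emph{triple}.  A point of $\qproj$ is
\emph{admissible} if its support contains at most one index from each
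triple.

Time and space are measured in bits, and space means working space: a
vertex that has been output need not be retained.  We use the following
classical fact \cite{khachiyan,schrijver}.

\begin{theorem}[Khachiyan] \label{t-lp}
    Given a system of linear equations and non-strict linear
    inequalities with integer coefficients, one can find a rational
    solution or report that there is no real solution, in time (and
    hence space) polynomial in the binary size of the system.
\end{theorem}

\section{The tree traversal algorithm} \label{s-algm}

We first translate the type vectors of \cite{bo} into sets.  We then
state the algorithm and prove it correct.

\subsection{Types and supports}

\begin{defn}[Type]
    A \emph{type} is a subset of $[3n]$ with at most one index from each
    triple.
\end{defn}

In \cite{bo} a type is encoded as a vector in $\{0,1,2,3\}^n$, whose
$i$th entry names the index chosen from the $i$th triple, or is $0$ if
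there is none.  One type vector \emph{dominates} another precisely when
the first set contains the second.

For $S\subseteq[3n]$, let $E(S)$ denote the linear system
\[ M\by=\zero,\qquad \textstyle\sum_j y_j=1,\qquad
   y_j=0\ \text{ for all } j\notin S. \]
Its non-negative solutions are the points of $\qproj$ with support
contained in $S$.

\begin{lemma} \label{l-vertex}
    For a point $\bx\in\qproj$ with support $S$, the following are
    equivalent:
    \begin{enumerate}[(i)]
        \item $\bx$ is a vertex of $\qproj$;
        \item no point of $\qproj$ has support properly contained in $S$;
        \item $\bx$ is the only solution of $E(S)$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Suppose (iii) holds.  Then $\bx$ is the only point of $\qproj$ with
    support contained in $S$, which gives~(ii).  If $\bx$ were interior
    to a segment in $\qproj$, then by non-negativity both endpoints
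    would vanish outside $S$ and so equal $\bx$.  This gives~(i).

    Suppose instead that $E(S)$ has a second solution $\bx+\bz$.  Then
    $\bz\neq\zero$ vanishes outside $S$ and has coordinate sum zero, so
    it has entries of both signs.  Since $\bx$ is positive on $S$, the
    values of $t$ with $\bx+t\bz\in\qproj$ form a closed bounded
    interval with $0$ in its interior, and so (i) fails.  At an endpoint
    of this interval some coordinate in $S$ vanishes, and so (ii) fails.
\end{proof}

\subsection{The structure of the algorithm}

\begin{defn}[Type tree]
    The nodes of the \emph{type tree} are the pairs $(k,S)$, where
    $0\leq k\leq n$ and $S\subseteq[3k]$ is a type.  The root is
    $(0,\emptyset)$.  For $k<n$ the node $(k,S)$ has four children: the
    \emph{zero child} $(k+1,S)$, and the nodes $(k+1,S\cup\{j\})$ for
    $j$ in the $(k+1)$th triple.
\end{defn}

The path from the root to a leaf $(n,T)$ therefore consists of the nodes
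$(k,T\cap[3k])$.  In this notation, \cite[Algorithm~3.10]{bo} reads as
follows.  (We omit the initial deletion of redundant rows of $M$, which
affects none of the tests.)

\begin{algorithm}[Burton and Ozlen] \label{a-tree}
    Set $V=\emptyset$ and process the root of the type tree, according
    to the following rules.
    \begin{itemize}
        \item To process a non-leaf node, examine its children one at a
        time, with the zero child first.  A child $(k,S)$ is processed,
        before the next child is examined, if and only if it passes
        three tests:
        \begin{enumerate}[(a)]
            \item \emph{Zero test:} $(k,S)\neq(n,\emptyset)$.
            \item \emph{Domination test:} no member of $V$ is contained
            in $S$.
            \item \emph{Feasibility test:} some $\bx\geq\zero$ with
            $M\bx=\zero$ has $x_j\geq1$ for all $j\in S$ and $x_j=0$
            for all $j\in[3k]\setminus S$.
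        \end{enumerate}
        \item To process a leaf $(n,S)$, insert $S$ into $V$ and output
        the solution of $E(S)$.
    \end{itemize}
\end{algorithm}

We compare the domination test with a test that makes no reference
to~$V$:
\begin{enumerate}
    \item[(b$'$)] \emph{Minimality test:} no point of $\qproj$ has
    support properly contained in $S$.
\end{enumerate}

\begin{theorem} \label{t-algm}
    Algorithm~\ref{a-tree} outputs each admissible vertex of $\qproj$
    exactly once, and outputs nothing else.  At every node that it
    examines, tests \textup{(b)} and \textup{(b$'$)} give the same
    answer.
\end{theorem}

\begin{proof}
    Run the algorithm with (b$'$) in place of (b), still making
    insertions into $V$.  Call this the \emph{local run}.  We establish
    two claims about it.

    \begin{enumerate}
        \item \emph{The local run outputs exactly the admissible
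        vertices, once each.}

        Suppose a leaf $(n,S)$ is processed.  By (a) and (c), after
        rescaling there is a point $\bx\in\qproj$ with support $S$, and
        $\bx$ is admissible because $S$ is a type.  By (b$'$) and
        Lemma~\ref{l-vertex}, $\bx$ is a vertex and is the only solution
        of $E(S)$.  So $\bx$ is the output at this leaf.  Different
        leaves give different supports, so nothing is repeated.

        Conversely, let $\bx$ be an admissible vertex with support $T$.
        Each node $(k,T\cap[3k])$ passes (a) because $T\neq\emptyset$,
        passes (b$'$) by Lemma~\ref{l-vertex}, and passes (c) by means
        of a large multiple of $\bx$.  Hence the leaf $(n,T)$ is
        processed, and $\bx$ is output.

        \item \emph{Whenever the local run examines a node $(k,S)$, test
        \textup{(b)} would give the same answer as~\textup{(b$'$)}.}

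        Suppose (b) fails, so that $T\subseteq S$ for some $T\in V$.
        The leaf $(n,S)$ lies at or below the current node and has not
        been processed, so $T\neq S$.  By claim~1, $T$ is the support of
        a point of $\qproj$.  Hence (b$'$) fails.

        Suppose (b$'$) fails, and choose a smallest $T\subsetneq S$ that
        is the support of a point of $\qproj$.  By Lemma~\ref{l-vertex}
        this point is a vertex, and it is admissible since $S$ is a
        type.  By claim~1 the leaf $(n,T)$ is processed at some time.
        The paths from the root to $(n,T)$ and to $(k,S)$ separate at
        the first triple that meets $S\setminus T$.  As $T\subset S$ and
        $S$ is a type, $T$ has no index in this triple, so it is the
        path to $(n,T)$ that takes the zero child.  Therefore $(n,T)$ is
        processed before $(k,S)$ is examined.  Hence $T\in V$, and (b)
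        fails.
    \end{enumerate}

    Algorithm~\ref{a-tree} and the local run are in the same state up to
    the first node at which their tests give different answers.  By
    claim~2 there is no such node.  The two runs are thus identical, and
    claim~1 finishes the proof.
\end{proof}

\section{Time and space complexity}

\subsection{Implementing the tests} \label{s-time}

\begin{theorem} \label{t-complexity}
    For both closed and bounded triangulations, Algorithm~\ref{a-tree}
    can be implemented in $O(4^n\polyn)$ time and $O(\polyn)$ space.
\end{theorem}

\begin{proof}
    By Theorem~\ref{t-algm} we may answer each domination test by
    evaluating (b$'$).  A node $(k,S)$ passes (b$'$) if and only if, for
    each $j\in S$, the system $E(S\setminus\{j\})$ has no non-negative
    solution.  Counting also the feasibility test and the output step,
    a node requires us to solve at most $n+2$ systems of linear
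    equations and inequalities, each of size polynomial in $n$.  By
    Theorem~\ref{t-lp} this takes polynomial time and space.

    The tree has fewer than $4^{n+1}$ nodes, and none is examined twice.
    The set $V$ is never read, so we do not store it.  All that we keep
    from one node to the next is $M$ and a recursion stack of depth at
    most $n+1$.
\end{proof}

The time bound in Theorem~\ref{t-complexity} implies both
$O(4^n|V|\polyn)$ and $O(7^n\polyn)$, and the space bound implies each
of $O(|V|\polyn)$, $O(\rho^n\polyn)$ and $O(4^n\polyn)$.  Together with
Theorem~\ref{t-algm}, this completes the proof of the main result of
\cite{bo}.

\begin{remark}
    A bare enumeration with these bounds needs only Lemma~\ref{l-vertex}
    and Gaussian elimination.  For each of the $4^n$ types $S$, solve
    $E(S)$, and output the solution if it is unique and positive on $S$.
    This is implicit in the well-known estimate $|V|\leq4^n$
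    \cite[Section~2.1]{burton-asymptotic}.  Such a search inspects all
    $4^n$ types on every input, whereas Theorem~\ref{t-complexity}
    retains all of the pruning of Algorithm~\ref{a-tree}.
\end{remark}

\subsection{Storing the solutions} \label{s-store}

Nothing above depends on this subsection.  If we wish to retain $V$, or
all of the output vertices, then the time bound is unchanged and the
space becomes $O(|V|\polyn)$.  To recover the base $\rho$ under this
convention we need to bound $|V|$.  Burton \cite{burton-asymptotic}
proves $|V|\in O(\rho^n)$ for closed triangulations, by applying the
upper bound theorem to maximal admissible faces and trading their
dimensions against powers of three.  We follow the same plan, but a
weighted count replaces the study of maximal faces, and it covers
bounded triangulations as well.

McMullen's upper bound theorem \cite{mcmullen} states that a polytope of
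dimension $d\geq2$ with $m$ facets has at most
\[ \binom{m-\lceil d/2\rceil}{\lfloor d/2\rfloor}+
   \binom{m-\lfloor d/2\rfloor-1}{\lceil d/2\rceil-1} \]
vertices.  With $k=\lfloor d/2\rfloor$, each term is at most
$\binom{m-k}{k}$.  So a $d$-polytope with at most $n$ facets has at most
$2\binom{n-k}{k}$ vertices, and this is trivially true for $d\leq1$ also.

\begin{theorem} \label{t-count}
    For any triangulation, $\qproj$ has at most $2\rho^n$ admissible
    vertices.
\end{theorem}

\begin{proof}
    For each of the $3^n$ types $T$ of size $n$, let $\qproj_T$ be the
    polytope of non-negative solutions of $E(T)$.  An admissible vertex
    with support $S$ lies in exactly $3^{n-|S|}$ of these polytopes.
    Give it weight $3^{|S|-n}$.  Then $|V|$ is the sum over $T$ of the
    total weight in $\qproj_T$.

    Suppose $\qproj_T$ is non-empty of dimension $d$, and put
    $k=\lfloor d/2\rfloor$.  It is cut out from an affine space by $n$
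    inequalities, so it has at most $n$ facets and at most
    $2\binom{n-k}{k}$ vertices.  Any vertex $\bx$ of $\qproj$ with
    support $S\subseteq T$ is one of these.  By
    Lemma~\ref{l-vertex}(iii), the $n-|S|$ equations $y_j=0$ for
    $j\in T\setminus S$ cut the affine hull of $\qproj_T$ down to the
    single point $\bx$.  Hence $n-|S|\geq d\geq 2k$, and $\bx$ has
    weight at most $3^{-2k}$.  Summing over $T$, and using the binomial
    theorem with $\rho=3+\rho^{-1}$, we obtain
    \[ |V| \leq 2\max_{0\leq k\leq n/2}\binom{n-k}{k}3^{n-2k}
           \leq 2\max_{0\leq k\leq n/2}\rho^{k}\,(3+\rho^{-1})^{n-k}
           = 2\rho^n. \qedhere \]
\end{proof}

Even with the output stored, then, the algorithm runs in
$O(\rho^n\polyn)$ space for closed and bounded triangulations alike.

\section{Discussion}

The set $V$ in Algorithm~\ref{a-tree} is best viewed as a cache for the
minimality test.  Without it the algorithm still produces the same
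vertices in the same order, so incremental output and early termination
are unaffected.  Moreover, claim~1 in the proof of Theorem~\ref{t-algm}
makes no use of the order of the children.  With the minimality test,
all four subtrees below a node can therefore be handed to separate
processors at once, whereas in \cite{bo} the zero child must be finished
first.

We have run no experiments.  When $V$ is small, a search through a trie
may well be faster than solving up to $n$ linear programs, and since the
two tests agree an implementation is free to use either.  Finally, our
implementation takes polynomial time for each node that it visits.  This
leaves untouched the question, raised by Burton and Ozlen, of whether
the number of such nodes is polynomial in $n$ and $|V|$.

\end{document}
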